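\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Sal}{\operatorname{Sal}}

\begin{document}

\title{Diagonals of four cycles and the $K(\pi,1)$-conjecture\\
for Artin groups with tree Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that the $K(\pi,1)$-conjecture holds
for tree Dynkin diagrams assembled from spherical, locally reducible and
$\widetilde C_n$ pieces along edges with labels at least $6$. The required
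property of 4-cycles in spherical type comes from a single join in the Garside
lattice. It passes to larger trees by a Helly argument in a $\CAT(0)$ complex
of dimension two.
\end{abstract}

\section{Introduction}

This article reproves the main theorem of Huang's paper \cite{H} by means of a
condition on Artin complexes which asks that certain 4-cycles have a diagonal.
The condition follows from Huang's labeled 4-cycle condition. It is much easier
to propagate, and it still suffices for the $K(\pi,1)$-conjecture.

\subsection{Background and summary}

A \emph{Dynkin diagram} $\Lambda$ is a finite simplicial graph with a set $S$
of \emph{nodes}, in which each edge $st$ has an integer label $m_{st}\ge3$. As
in \cite{H}, all labels are finite. Put $m_{st}=2$ for distinct non-adjacent
nodes. The \emph{Artin group} $A_\Lambda$ is generated by $S$, subject to the
\emph{braid relations} $sts\cdots=tst\cdots$ with $m_{st}$ letters on each
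side. Adding the relations $s^2=1$ gives the Coxeter group, and $\Lambda$ is
\emph{spherical} if this group is finite. The \emph{$K(\pi,1)$-conjecture} for
$\Lambda$ asserts that the complement of the complexified reflection
arrangement in the Tits cone is aspherical, or equivalently that the Salvetti
complex of $A_\Lambda$ is aspherical.

Deligne \cite{De} proved the conjecture in spherical type, and Okonek \cite{Ok}
in types $\widetilde A_n$ and $\widetilde C_n$. Charney and Davis \cite{CD}
treated type FC and dimension two. Charney \cite{Ch00} treated \emph{locally
reducible} diagrams, whose connected spherical subdiagrams have at most two
nodes. Paolini and Salvetti \cite{PS} settled all affine types.

\subsection{Artin groups with tree Dynkin diagrams}

We prove \cite[Theorem 1.1]{H} in its stronger form \cite[Theorem 9.16]{H},
which also allows pieces of type $\widetilde C_n$.

\begin{thm}[Huang]\label{thm:main}
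Let $\Lambda$ be a Dynkin diagram which is a tree, and let $E$ be a set of open
edges whose labels are at least $6$. If every component of $\Lambda\setminus E$
is spherical, locally reducible or of type $\widetilde C_n$, then the
$K(\pi,1)$-conjecture holds for $A_\Lambda$.
\end{thm}

The proof in \cite{H} occupies Sections 5--9 of that paper. Its spherical part
depends on retractions of oriented Davis complexes, on parabolic closures
\cite{CGGW}, and on a detailed analysis of conjugating elements. Later work has
aimed at greater generality. Huang \cite{H26} reduces arbitrary diagrams to
trees, taking properties of trees as input. Hoda and Huang \cite{HH} reduce
trees to paths and tripods using injective metrics and bi-Helly graphs, and
obtain the conjecture when all irreducible spherical parabolic subgroups have
type $A$, $B$ or $I_2$. A recent preprint of OpenAI \cite{OAI} presents a proof
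for all Artin groups. It uses an action on complexes over a zigzag algebra in a
fusion category, estimates on the layers of these complexes, and a well-ordered
filtration of the Deligne complex.

We use no result of \cite{H,H26,HH,OAI}, nor the theory of parabolic closures.
Apart from classical facts on braids in Section~\ref{subsec:C}, everything we
assume is listed in Section~\ref{sec:pre}.

\subsection{Structure of the paper}

Section~\ref{sec:discussion} introduces the diagonal condition and explains
which ideas come from earlier work. Section~\ref{sec:pre} contains
preliminaries. Section~\ref{sec:spherical} verifies the diagonal condition in
spherical type and in type $\widetilde C_n$. Section~\ref{sec:tree} propagates
it and proves Theorem~\ref{thm:main}.

\section{Discussion of proofs}\label{sec:discussion}

\subsection{The diagonal condition}

Subdiagrams are always induced, and we identify them with their sets of nodes.
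For $T\subset S$, let $A_T$ be the subgroup generated by $T$, and put
$A_{\hat T}=A_{S\setminus T}$. A left coset of $A_{\hat T}$ has \emph{type}
$\hat T$; we write $\hat s$ when $T=\{s\}$. We write $x\sim y$ if the cosets
$x$ and $y$ meet. For cosets of the same type this means $x=y$.

For $\Sigma\subset\Lambda$, the \emph{relative Artin complex}
$\Delta_{\Lambda,\Sigma}$ of \cite{H} is the nerve of the family of cosets of
types $\hat s$ with $s\in\Sigma$. The \emph{Artin complex} is
$\Delta_\Lambda=\Delta_{\Lambda,\Lambda}$. An edge $e$ is \emph{$k$-solid in
$\Lambda$} if the bipartite graph $\Delta_{\Lambda,e}$ has girth at least $2k$.

\begin{definition}\label{def:diag}
The complex $\Delta_{\Lambda,\Sigma}$ satisfies the \emph{diagonal condition}
if the following holds. Let $x_1,x_2,y_1,y_2$ be vertices of types
$\hat s_1,\hat s_2,\hat t_1,\hat t_2$, with $x_i\sim y_j$ for all $i,j$. If
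$s_1$ and $t_1$ are adjacent in $\Lambda$, then $x_1\sim x_2$ or $y_1\sim y_2$.
\end{definition}

The case $s_1=s_2$, $t_1=t_2$ says that each edge of $\Sigma$ is $3$-solid in
$\Lambda$. Theorem~\ref{thm:main} will follow from a combination theorem.

\begin{prop}\label{prop:combine}
Let $\Lambda$ be a tree and let $E$ be a set of open edges with labels at least
$6$. Suppose that for every subtree $\Sigma$ of $\Lambda\setminus E$, the
complex $\Delta_\Sigma$ satisfies the diagonal condition and $A_\Sigma$
satisfies the $K(\pi,1)$-conjecture. Then $A_\Lambda$ satisfies the
$K(\pi,1)$-conjecture.
\end{prop}

\subsection{Connection to earlier work}

The outline is Huang's. One controls 4-cycles in the pieces, and then inducts
using a 2-complex of Euclidean triangles in which vertices of the Artin complex
determine convex subcomplexes. Lemmas~\ref{lem:restrict}, \ref{lem:sep} and
\ref{lem:convex} are variants of Lemma 6.4, Corollary 6.5 and Lemma 9.4 of
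\cite{H}, and are proved here. The nerve argument in
Proposition~\ref{prop:core} goes back to \cite{CD,GP}. The two long steps of
\cite{H} are replaced as follows.

The first is the bowtie free property in spherical type
\cite[Theorem 8.1]{H}, known earlier in types $A$ and $B$ by work of Charney,
Crisp--McCammond and Haettel (see \cite{Ch04,Hae}). We place two elements below
a given 4-cycle in the prefix order and two above it. The join of the lower two
then lies in a vertex which fills the cycle. Such interpolation is standard in
Garside theory (compare the central crosses of \cite{Deh}), and the subwords we
use to find the type of the vertex are familiar from the Bruhat order. We have
not seen them applied to this problem.

The second is the passage to larger trees. In \cite[Section 9.2]{H} there are
three separate arguments, according to the position of the new edge, and they
rest on a study of tripods and of minimal quadrilaterals. The diagonal
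condition needs one argument, which also covers locally reducible trees. To
avoid cases we merge several nodes into one type, as in the folded complexes of
\cite[Section 10.2]{H}. We then only need a common point of three convex
subcomplexes. Such points are also used in \cite{HH}, to fill 6-cycles; here
they come from one nearest point projection.

\section{Preliminaries}\label{sec:pre}

\subsection{Artin groups}

We use the following known results.

\begin{enumerate}[label=(A\arabic*)]
\item\label{lek} The subgroup $A_T$ is the Artin group of the subdiagram $T$,
and $A_T\cap A_U=A_{T\cap U}$ \cite{Lek}.

\item\label{flag} Finitely many pairwise intersecting cosets $g_iA_{T_i}$ have
a common element. For three cosets this is \cite[Lemma 4.7]{GP}, and the
general case follows by induction using \ref{lek}.

\item\label{sal} The Salvetti complex $\Sal_S$ has fundamental group
$A_\Lambda$, and one $|T|$-cell for each spherical $T\subset S$. Its universal
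cover is a regular CW complex. The cells with $T\subset U$ form the subcomplex
$\Sal_U$, whose inclusion induces $A_U\to A_\Lambda$. Disjoint unions of
diagrams correspond to products of Salvetti complexes. See \cite{Pa}.

\item\label{garside} Let $\Lambda$ be spherical. Two positive words represent
the same element exactly when they are related by a sequence of braid
relations. Every element can be written both as $\alpha^{-1}\beta$ and as
$\gamma\delta^{-1}$, with $\alpha,\beta,\gamma,\delta$ positive. The prefix
order, in which $g\preccurlyeq h$ if $g^{-1}h$ is positive, makes $A_\Lambda$ a
lattice \cite{BS,De}. (The identity counts as positive.)

\item\label{known} The $K(\pi,1)$-conjecture holds in spherical type \cite{De}
and in type $\widetilde C_n$ \cite{Ok}.

\item\label{dihedral} If $\Lambda$ is a single edge with label $m$, then this
edge is $m$-solid in $\Lambda$ \cite[Lemma 6]{AS}.
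\end{enumerate}

\begin{lem}\label{lem:restrict}
Let $\Sigma\subset T'\subset T\subset S$, where $T'$ is a union of components
of $T$. The vertices of $\Delta_{\Lambda,\Sigma}$ which meet a given left coset
of $A_T$ span a subcomplex isomorphic to $\Delta_{T',\Sigma}$, with types
preserved.
\end{lem}

\begin{proof}
We may take the coset to be $A_T$. By \ref{lek} and \ref{flag}, the map
$x\mapsto x\cap A_T$ is an isomorphism onto $\Delta_{T,\Sigma}$. The direct
factor $A_{T\setminus T'}$ of $A_T$ lies in $A_{T\setminus\{s\}}$ for all
$s\in\Sigma$, so it can be discarded.
\end{proof}

From now on $\Lambda$ is a tree, and $[s,t]$ is the path between the nodes $s$
and $t$.

\begin{lem}\label{lem:sep}
Let $x,v,y$ be cosets of types $\hat I,\hat r,\hat J$, where $r\in[i,j]$ for
all $i\in I$ and $j\in J$. If $x\sim v\sim y$, then $x\sim y$.
\end{lem}

\begin{proof}
Assume $v=A_{\hat r}$. No component of $\Lambda\setminus\{r\}$ meets both $I$
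and $J$, so $v=A_U\times A_V$ with $I\cap V=J\cap U=\emptyset$. Then $x\cap v$
contains a coset of $A_V$ and $y\cap v$ contains a coset of $A_U$. These two
cosets meet.
\end{proof}

\begin{cor}\label{cor:order}
If $x_1,x_2,y_1,y_2$ violate the diagonal condition, then $s_2,s_1,t_1,t_2$ lie
in this order on a path of $\Lambda$, possibly with $s_2=s_1$ or $t_1=t_2$.
\end{cor}

\begin{proof}
Otherwise $t_1\in[s_1,s_2]$ or $s_1\in[t_1,t_2]$, and Lemma~\ref{lem:sep} gives
$x_1\sim x_2$ or $y_1\sim y_2$.
\end{proof}

\subsection{Piecewise Euclidean complexes}

Let $X$ be a piecewise Euclidean 2-complex with finitely many shapes of cells.
The directions at a point $o\in X$ form a metric graph $\lk(o,X)$. Near $o$,
the space $X$ is the cone over this graph, and angles at $o$ are distances in
it, truncated at $\pi$. Besides the basic properties of $\CAT(0)$ spaces
\cite[II.1]{BH}, we use three facts.

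\begin{enumerate}[label=(C\arabic*)]
\item\label{linkcond} If $X$ is simply connected and no vertex link contains an
embedded cycle of length $<2\pi$, then $X$ is $\CAT(0)$
\cite[II.5.2--II.5.6]{BH}.

\item\label{proj} If $X$ is $\CAT(0)$, $Y$ is a nonempty convex subcomplex and
$q\notin Y$, then $Y$ has a unique point $o$ nearest to $q$, and
$\angle_o(q,y)\ge\pi/2$ for all $y\in Y\setminus\{o\}$ \cite[II.2.4]{BH}.

\item\label{locconv} If $X$ is $\CAT(0)$, a connected locally convex subcomplex
$Y$ is convex \cite[II.4.14]{BH}. Local convexity at $o$ holds if $\lk(o,Y)$
contains every geodesic of $\lk(o,X)$ of length $<\pi$ with endpoints in
$\lk(o,Y)$.
\end{enumerate}

\section{Filling 4-cycles in Artin complexes}\label{sec:spherical}

\subsection{Spherical type}

Let $\Lambda$ be a spherical tree, and let $u_1,\dots,u_n$ be the consecutive
nodes of a path in $\Lambda$. The goal of this subsection is the bowtie free
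property.

\begin{thm}\label{thm:bowtie}
For $i,j\in\{1,2\}$, let $x_i$ and $y_j$ be cosets of types $\hat u_{p_i}$ and
$\hat u_{q_j}$, with $p_i<q_j$ and $x_i\sim y_j$. Then some coset of type
$\hat u_k$, with $\max p_i\le k\le\min q_j$, meets all four of them.
\end{thm}

Write $u[p,q]=u_pu_{p+1}\cdots u_q$, which is empty if $q=p-1$. A positive word
\emph{contains} $u[p,q]$ if these letters occur in it in this order, not
necessarily consecutively. Otherwise it \emph{avoids} $u[p,q]$.

\begin{lem}\label{lem:words}
Let $p\le q$, and let $\alpha\in A_\Lambda$ be positive.
\begin{enumerate}
\item If one positive word for $\alpha$ contains $u[p,q]$, then all do.
\item If $\alpha$ avoids $u[p,q]$, then
$hA_{\hat u_p}\sim h\alpha A_{\hat u_q}$ for every $h\in A_\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), by \ref{garside} it suffices to consider one braid relation, applied
to a block of letters $s,t$. The part of an occurrence of $u[p,q]$ inside this
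block is empty, or one letter, or a pair $u_ku_{k+1}$. In the last case
$m_{st}\ge3$, so both sides of the relation contain both $st$ and $ts$. In
every case the same part occurs in the new block.

For (2), take a positive word for $\alpha$. Remove its longest prefix $w_p$
without the letter $u_p$, then the longest prefix $w_{p+1}$ of the remainder
without $u_{p+1}$, and so on up to $w_q$. If a letter were left, then
$w_{p+1},\dots,w_q$ and the final remainder would begin with $u_p,\dots,u_q$
respectively, contrary to the assumption. Hence $\alpha=w_p\cdots w_q$ with
$w_k\in A_{\hat u_k}$. Put $v_k=hw_p\cdots w_kA_{\hat u_k}$. Then
$v_k\sim v_{k+1}$, as both contain $hw_p\cdots w_k$. Repeated use of
Lemma~\ref{lem:sep} gives $v_p\sim v_q$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bowtie}]
Choose $g_{ij}\in x_i\cap y_j$. Write $g_{i1}^{-1}g_{i2}$ as a fraction
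$\alpha^{-1}\beta$ in $A_{\hat u_{p_i}}$, and put $h_i=g_{i1}\alpha^{-1}$.
Write $g_{1j}^{-1}g_{2j}$ as a fraction $\gamma\delta^{-1}$ in
$A_{\hat u_{q_j}}$, and put $h'_j=g_{1j}\gamma$. Then $h_i\in x_i$,
$h'_j\in y_j$, and
\[
h_i^{-1}h'_j=(h_i^{-1}g_{ij})(g_{ij}^{-1}h'_j)
\]
is represented by a positive word without $u_{p_i}$ followed by a positive word
without $u_{q_j}$. Thus $h_i\preccurlyeq h'_j$, and $h_i^{-1}h'_j$ avoids
$u[p_i,q_j]$.

Let $g$ be the join of $h_1$ and $h_2$. The elements $\alpha_i=h_i^{-1}g$ and
$\beta_j=g^{-1}h'_j$ are positive, and by Lemma~\ref{lem:words}(1),
\begin{equation}\label{eq:avoid}
\alpha_i\beta_j\ \text{ avoids }\ u[p_i,q_j]\qquad\text{for all }i,j.
\end{equation}
Let $k\ge\max p_i$ be the least index such that $\alpha_i$ avoids $u[p_i,k]$
for both $i$. By \eqref{eq:avoid}, it exists and $k\le\min q_j$. For some $i$,
the element $\alpha_i$ contains $u[p_i,k-1]$: this follows from minimality if
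$k>\max p_i$, and otherwise one of these two words is empty. So
\eqref{eq:avoid} forces $\beta_j$ to avoid $u[k,q_j]$ for both $j$.
Lemma~\ref{lem:words}(2) now gives
\[
x_i=h_iA_{\hat u_{p_i}}\ \sim\ gA_{\hat u_k}\ \sim\ h'_jA_{\hat u_{q_j}}=y_j .
\qedhere
\]
\end{proof}

\begin{cor}\label{cor:spherical}
If $\Lambda$ is a spherical tree, then $\Delta_\Lambda$ satisfies the diagonal
condition.
\end{cor}

\begin{proof}
Given a violation, Corollary~\ref{cor:order} and Theorem~\ref{thm:bowtie} give
a vertex of type $\hat s_1$ or $\hat t_1$ meeting all four vertices. It must
equal $x_1$ or $y_1$, so $x_1\sim x_2$ or $y_1\sim y_2$, a contradiction.
\end{proof}

\subsection{Type $\widetilde C_n$}\label{subsec:C}

This subsection is needed only for the pieces of type $\widetilde C_n$. Let
$\Lambda$ have this type, with consecutive nodes $u_0,\dots,u_n$. Let $B$ be
the braid group on the strands $0,\dots,n+1$, with standard generators
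$\sigma_0,\dots,\sigma_n$, and write $\bar\beta$ for the permutation of a braid
$\beta$. Define $\varphi:A_\Lambda\to B$ by
\[
\varphi(u_0)=\sigma_0^2,\qquad \varphi(u_n)=\sigma_n^2,\qquad
\varphi(u_i)=\sigma_i\quad(0<i<n).
\]
We recall two classical facts; see \cite[Section 4]{Al}. First, $\varphi$ is
injective. Indeed $A_\Lambda$ is the $n$-strand braid group of the twice
punctured plane, which embeds in $B$ by viewing the punctures as the outer
strands \cite{FN}. Second, $\sigma_0^2,\sigma_1,\dots,\sigma_{i-1}$ generate
the group of braids on the strands $0,\dots,i$ whose permutation fixes $0$.
Applying the second fact at both ends gives
\begin{equation}\label{eq:image}
\varphi(A_{\hat u_i})=\{\beta\in B_{\hat\sigma_i}\mid
\bar\beta\text{ fixes }0\text{ and }n+1\}.
\end{equation}

\begin{cor}\label{cor:C}
If $\Lambda$ has type $\widetilde C_n$, then $\Delta_\Lambda$ satisfies the
diagonal condition.
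\end{cor}

\begin{proof}
The map $gA_{\hat u_i}\mapsto\varphi(g)B_{\hat\sigma_i}$ preserves $\sim$ and
adjacency of types. By Corollary~\ref{cor:spherical} for $B$, it suffices to
show that two vertices meet whenever their images do. So suppose
$\varphi(g)=\beta\gamma$ with $\beta\in B_{\hat\sigma_i}$,
$\gamma\in B_{\hat\sigma_j}$ and $i\le j$. We must show that
$g\in A_{\hat u_i}A_{\hat u_j}$.

We have $\bar\gamma(0)=\bar\beta^{-1}(0)\le i$ and $\bar\gamma(n+1)\ge j+1$.
Hence there is $\delta\in B_{\hat\sigma_i}\cap B_{\hat\sigma_j}$ such that
$\bar\delta$ agrees with $\bar\gamma$ on $0$ and $n+1$. By \eqref{eq:image},
$\beta\delta\in\varphi(A_{\hat u_i})$ and
$\delta^{-1}\gamma\in\varphi(A_{\hat u_j})$. The injectivity of $\varphi$
finishes the proof.
\end{proof}

\section{Artin groups with tree Dynkin diagrams}\label{sec:tree}

\subsection{A two-dimensional core}

Let $ab$ be an edge of the tree $\Lambda$, where $a$ is not a leaf. Let $C$ be
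the set of neighbors of $a$ other than $b$. Let $\Lambda_a$ be the component of
$\Lambda\setminus\{b\}$ containing $a$, and let $\Lambda_{ab}$ be the component
of $\Lambda\setminus C$ containing $ab$. Both are proper subtrees of $\Lambda$.

Let $X$ be the nerve of the family of cosets of types $\hat b$, $\hat a$ and
$\hat C$. We call these vertices \emph{corners}, \emph{midpoints} and
\emph{centers}, respectively. The three cosets containing $g\in A_\Lambda$ span
a triangle $\tau_g$, and these triangles cover $X$. The corners and midpoints
span the graph $G=\Delta_{\Lambda,ab}$. For a center $f$ and $c\in C$, let
$f^c$ be the coset of type $\hat c$ containing $f$. By \ref{lek},
$f=\bigcap_{c\in C}f^c$.

Fix $(n,m)=(6,3)$ or $(4,4)$, so that $1/n+1/m=1/2$. Make the triangles
congruent Euclidean triangles, with angles $\pi/n$ at the center, $\pi/2$ at
the midpoint and $\pi/m$ at the corner. The model is the barycentric
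subdivision of the tiling of the plane by regular $n$-gons.

A \emph{$G$-direction} is a direction along $G$ at a point of $G$. We will use
the following observation repeatedly.
\begin{itemize}
\item[$(*)$] An embedded arc in $\lk(o,X)$ between distinct $G$-directions has
length at least $\pi$, unless $o$ is a corner and the arc consists of two edges
meeting at a center. In that case its length is $2\pi/m\ge\pi/2$.
\end{itemize}
Indeed, if $o$ is interior to an edge, the arc has length $\pi$. If $o$ is a
vertex, its link is bipartite, so the arc has an even number of edges. These
have length $\pi/2$ at a midpoint and $\pi/m\ge\pi/4$ at a corner. In
particular, if $X$ is $\CAT(0)$, a path of two edges joining distinct corners
through a midpoint is a geodesic.

\begin{prop}\label{prop:core}
Suppose that
\begin{enumerate}
\item the edge $ab$ has label at least $n$ and is $n$-solid in $\Lambda_{ab}$;
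\item each edge $ac$ with $c\in C$ has label at least $m$ and is $m$-solid in
$\Lambda_a$;
\item the $K(\pi,1)$-conjecture holds for all proper subtrees of $\Lambda$.
\end{enumerate}
Then $X$ is $\CAT(0)$, the $K(\pi,1)$-conjecture holds for $\Lambda$, and $ab$
is $n$-solid in $\Lambda$.
\end{prop}

\begin{proof}
No subdiagram $\{b,a,c\}$ with $c\in C$ is spherical. So $\Sal_S$ is the union
of the subcomplexes $\Sal_U$ for $U=S\setminus\{b\}$, $S\setminus\{a\}$ and
$S\setminus C$. Cover the universal cover $\widetilde{\Sal}_S$ by the
components of their preimages. The vertex sets of these components are the
cosets $gA_U$, so the nerve of the cover is $X$. By \ref{lek}, each nonempty
intersection of members is a copy of the universal cover of $\Sal_V$ for some
$V\subsetneq S$. It is contractible by (3) and \ref{sal}. The nerve theorem
\cite[Theorem 6]{Bj} gives $\widetilde{\Sal}_S\simeq X$. In particular $X$ is
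simply connected.

We check the link condition. The link of a midpoint is bipartite, so has girth
at least $4$. The link of a center is $\Delta_{\Lambda_{ab},ab}$ by
Lemma~\ref{lem:restrict}, so has girth at least $2n$. Let
$l_1f_1\cdots l_kf_k$ be an embedded cycle in the link of a corner $p$, where
the $f_i$ are centers. Since $f_1\ne f_k$, there is $c\in C$ with
$f_1^c\ne f_k^c$. The closed walk $l_1f_1^c\cdots l_kf_k^c$ visits $l_1$ only
once and does not backtrack there, so it contains an embedded cycle. All its
vertices meet $p$, so it lies in a copy of $\Delta_{\Lambda_a,ac}$ by
Lemma~\ref{lem:restrict}. Hence $k\ge m$. By \ref{linkcond}, $X$ is $\CAT(0)$.
Therefore $X$ and $\widetilde{\Sal}_S$ are contractible.

Finally, by $(*)$ an embedded cycle of length $2k$ in $G$ is a geodesic $k$-gon
with all angles at least $2\pi/m$. Geodesics are unique, so $k\ge3$. Joining
one corner to all the others by geodesics shows that the angle sum is at most
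$(k-2)\pi$. Thus $2k/m\le k-2$, which means $k\ge n$.
\end{proof}

\subsection{Preservation of the diagonal condition}

In this subsection we assume that $X$ is $\CAT(0)$. A \emph{tile} is the closed
star of a center, and a subcomplex $Y$ is \emph{tiled} if it is a union of
tiles. The open stars of the centers partition $X\setminus G$, and each of them
is contained in $Y$ or disjoint from it. So for $o\in Y$, \emph{the frontier of
$\lk(o,Y)$ in $\lk(o,X)$ consists of $G$-directions}.

The next lemma is an analogue of the Helly property for $\CAT(0)$ cube
complexes.

\begin{lem}\label{lem:helly}
Three pairwise intersecting convex tiled subcomplexes have a common vertex.
\end{lem}

\begin{proof}
Let $Y,Z$ be intersecting convex tiled subcomplexes. We claim that the nearest
point projection to $Z$ maps $Y$ into $Y$. Take $q\in Y\setminus Z$. Let $o$ be
the point of $Y\cap Z$ nearest to $q$, and let $\xi\in\lk(o,Y)$ be the
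direction towards $q$. By \ref{proj}, $\xi$ has distance at least $\pi/2$ from
$\lk(o,Y)\cap\lk(o,Z)$.

Suppose an embedded arc of length $<\pi/2$ joins $\xi$ to $\lk(o,Z)$. It misses
$\lk(o,Y)\cap\lk(o,Z)$, so it has a nondegenerate subarc from $\lk(o,Y)$ to
$\lk(o,Z)$ whose interior misses both. The ends of this subarc are
$G$-directions, contradicting $(*)$. Hence for all $z\in Z\setminus\{o\}$ we
have $\angle_o(q,z)\ge\pi/2$, and so $d(q,z)>d(q,o)$. This proves the claim.

Now project a common point of the first two subcomplexes to the third. The
image lies in all three. Their intersection is thus a nonempty subcomplex, and
so contains a vertex.
\end{proof}

For a coset $x$, let $X_x$ be the subcomplex of $X$ spanned by the vertices
which meet $x$. By \ref{flag}, $X_x=\bigcup_{g\in x}\tau_g$. In particular
$x\sim y$ implies $X_x\cap X_y\neq\emptyset$.

\begin{lem}\label{lem:convex}
Let $\Sigma$ be a subtree of $\Lambda_a$ containing $a$, such that
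$\Delta_{\Lambda_a,\Sigma}$ satisfies the diagonal condition. If $x$ has type
$\hat s$ with $s\in\Sigma\setminus\{a\}$, then $X_x$ is tiled and convex.
\end{lem}

\begin{proof}
For each generator $u$, the triangles $\tau_g$ and $\tau_{gu}$ share an edge,
so $X_x$ is connected. Let $c$ be the node of $C$ on $[a,s]$. Then
$c\in\Sigma$, and $c$ lies on the path from $s$ to every node of
$\{a,b\}\cup C$. Every vertex of the tile of a center $f$ meets $f^c$, so
Lemma~\ref{lem:sep} gives
\begin{equation}\label{eq:tile}
f^c\sim x\quad\Longrightarrow\quad\text{the tile of $f$ lies in }X_x.
\end{equation}
This applies to every center of $X_x$, so $X_x$ is tiled.

It remains to check local convexity, as in \ref{locconv}. Suppose a geodesic of
length $<\pi$ in $\lk(o,X)$ has its ends in $\lk(o,X_x)$ but leaves this set.
Then it has a subarc between distinct $G$-directions in $\lk(o,X_x)$ whose
interior lies outside $\lk(o,X_x)$. By $(*)$, $o$ is a corner and the subarc is
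$l\,f\,l'$, where $l\ne l'$ are midpoints in $X_x$ and $f$ is a center outside
$X_x$. The cosets $l,l',f^c,x$ all meet $o$, so by Lemma~\ref{lem:restrict}
they lie in a copy of $\Delta_{\Lambda_a,\Sigma}$. The diagonal condition for
$(x_1,x_2,y_1,y_2)=(l,l',f^c,x)$ gives $f^c\sim x$. Then $f\in X_x$ by
\eqref{eq:tile}, a contradiction.
\end{proof}

\begin{prop}\label{prop:promote}
Suppose $X$ is $\CAT(0)$, and let $\Sigma$ be a subtree of $\Lambda_a$
containing $a$. If $\Delta_{\Lambda_a,\Sigma}$ satisfies the diagonal
condition, then so does $\Delta_{\Lambda,\Sigma\cup\{b\}}$.
\end{prop}

\begin{proof}
Suppose $x_1,x_2,y_1,y_2$ violate the condition, with types as in
Definition~\ref{def:diag}. By Corollary~\ref{cor:order}, the nodes
$s_2,s_1,t_1,t_2$ lie in this order on a path. After possibly exchanging the
$x_i$ with the $y_j$, we have $t_1\in[s_1,b]$.

\medskip\noindent
\underline{Case 1: $t_1=b$.} As $b$ is a leaf of $\Sigma\cup\{b\}$, we have
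$s_1=a$ and $t_2=b$. Thus $y_1$ and $y_2$ are distinct corners, and $y_1x_1y_2$
is the geodesic between them. If $s_2=a$, then $y_1x_2y_2$ is also a geodesic,
so $x_1=x_2$. If $s_2\ne a$, then $X_{x_2}$ is convex and contains $y_1,y_2$,
so it contains $x_1$. Either way $x_1\sim x_2$, a contradiction.

\medskip\noindent
\underline{Case 2: $t_1\ne b$.} Now $a$ and $b$ are both on the $t_1$-side of
the edge $s_1t_1$, so $s_1,s_2\in\Sigma\setminus\{a\}$. By
Lemma~\ref{lem:convex}, $X_{x_1}\cap X_{x_2}$ is convex and contains the tile
of each of its centers. The link of a center is connected, since
$A_{\Lambda_{ab}}$ is generated by the two subgroups defining
$\Delta_{\Lambda_{ab},ab}$. So edge paths can be rerouted around centers, and
the graph
\[
H=G\cap X_{x_1}\cap X_{x_2}
\]
is connected. We make three observations.
\begin{enumerate}[label=(\roman*)]
\item Every corner meeting $y_1$ lies in $H$. This is Lemma~\ref{lem:sep}, as
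$t_1\in[s_i,b]$.
\item If a midpoint meets a vertex $v$ of $\Delta_{\Lambda,\Sigma}$, then so
does every corner adjacent to that midpoint. This is Lemma~\ref{lem:sep} with
$r=a$.
\item If a corner $p\in H$ meets $y_1$, and a vertex $v$ of
$\Delta_{\Lambda,\Sigma}$ meets $p$, $x_1$ and $x_2$, then $v\sim y_1$. Indeed,
$x_1,x_2,y_1,v$ all meet $p$, so they lie in a copy of
$\Delta_{\Lambda_a,\Sigma}$. The diagonal condition holds there, and
$x_1\not\sim x_2$.
\end{enumerate}
By (i), some vertex of $H$ meets $y_1$. By (ii) and (iii), meeting $y_1$ is
passed along each edge of $H$ in both directions. Hence every vertex of $H$
meets $y_1$.

If $t_2\in\{a,b\}$, then $y_2\in H$, so $y_2\sim y_1$. Otherwise
Lemmas~\ref{lem:convex} and \ref{lem:helly} give a common vertex $p$ of
$X_{x_1}$, $X_{x_2}$ and $X_{y_2}$. If $p$ is a center or a midpoint, we may
replace it by an adjacent corner, by \eqref{eq:tile} or (ii) respectively. Then
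$p\in H$, and (iii) with $v=y_2$ gives $y_2\sim y_1$. In both cases we have a
contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Proposition~\ref{prop:combine}]
The hypotheses pass to subtrees of $\Lambda$. We prove by induction on the
number of nodes that
\begin{enumerate}[label=(\alph*)]
\item the $K(\pi,1)$-conjecture holds for $\Lambda$;
\item each edge of $E$ is $6$-solid in $\Lambda$;
\item $\Delta_{\Lambda,\Sigma}$ satisfies the diagonal condition for each
component $\Sigma$ of $\Lambda\setminus E$.
\end{enumerate}
Note that (b) and (c) make every edge $3$-solid in $\Lambda$.

If $E=\emptyset$, the statements hold by hypothesis. If $\Lambda$ is a single
edge belonging to $E$, use \ref{known} and \ref{dihedral}. Otherwise $\Lambda$
has at least three nodes, so each edge of $E$ can be written as $ab$ with $a$
not a leaf. For every such choice, the induction hypothesis lets us apply
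Proposition~\ref{prop:core} with $(n,m)=(6,3)$. This gives (a) and (b), and
shows that the corresponding complex $X$ is $\CAT(0)$.

Statement (c) is vacuous if $\Sigma$ is a single node. Otherwise choose
$ab\in E$ with $a\in\Sigma$. Then $a$ is not a leaf, and $\Sigma$ is a
component of $\Lambda_a\setminus E$. By induction $\Delta_{\Lambda_a,\Sigma}$
satisfies the diagonal condition, and Proposition~\ref{prop:promote} gives (c).
\end{proof}

\begin{lem}\label{lem:four}
If all labels of the tree $\Lambda$ are at least $4$, then $\Delta_\Lambda$
satisfies the diagonal condition and $A_\Lambda$ satisfies the
$K(\pi,1)$-conjecture.
\end{lem}

\begin{proof}
We induct on the number of nodes, proving also that every edge is $4$-solid in
$\Lambda$. For at most two nodes, use Corollary~\ref{cor:spherical},
\ref{known} and \ref{dihedral}. Otherwise Proposition~\ref{prop:core} applies
with $(n,m)=(4,4)$ to every edge $ab$ with $a$ not a leaf. This gives the
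$K(\pi,1)$-conjecture and the solidity of all edges. For the diagonal
condition, take $b$ to be a leaf and apply Proposition~\ref{prop:promote} with
$\Sigma=\Lambda_a=\Lambda\setminus\{b\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E'\supset E$ be the set of all open edges with labels at least $6$, and
let $\Sigma$ be a subtree of $\Lambda\setminus E'$. Then $\Sigma$ is spherical,
or of type $\widetilde C_n$, or locally reducible with all labels at most $5$.
In the last case an edge labeled $3$ cannot meet another edge, since together
they would form a diagram of type $A_3$, $B_3$ or $H_3$. So in this case
$\Sigma$ is a single edge, hence spherical, or has all labels at least $4$. By
Corollaries~\ref{cor:spherical} and \ref{cor:C}, \ref{known} and
Lemma~\ref{lem:four}, the pair $(\Lambda,E')$ satisfies the hypotheses of
Proposition~\ref{prop:combine}.
\end{proof}

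\begin{remark}
Proposition~\ref{prop:combine} also contains the general combination theorem
\cite[Proposition 2.7]{H}, from which the conditional result on affine pieces
\cite[Theorem 1.2]{H} is deduced there. To see this, note first that our
hypotheses need only be checked on the components of $\Lambda\setminus E$: they
pass to subtrees by Lemma~\ref{lem:restrict} and \cite[Corollary 2.4]{GP}.
Next, the labeled 4-cycle condition implies the diagonal condition. For a
violation of the latter, it provides a vertex of type $\hat r$, with
$r\in[s_2,t_2]$, meeting all four vertices. Then $r\in[s_2,s_1]$ or
$r\in[t_1,t_2]$, and Lemma~\ref{lem:sep} gives a diagonal. The results of
\cite[Section 10]{H} on diagrams with cycles are not treated here.
\end{remark}

\end{document}
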